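# Gauge Theories with Fuzzy Extra Dimensions: from a Vacuum Ansatz to the Global Minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A renormalizable $SU(N)$ gauge theory with three adjoint scalars has been proposed as a dynamical origin of fuzzy extra dimensions, with low-energy gauge group $SU(n)$ or $SU(n_1)\times SU(n_2)\times U(1)$. This conclusion rests on a block diagonal ansatz and an expansion in the inverse block size. Here we find the global minimum of the classical potential over all matrices, at finite $N$ and with the double-trace couplings included. We assume that the radius parameter exceeds an explicit bound, which does not depend on $N$. We prove that (i) below a critical radius every vacuum consists of fuzzy spheres whose sizes differ by at most one, (ii) these vacua have no massless physical scalars, and (iii) at the critical radius, which we determine exactly, there is a first order transition to commuting matrices. The proof rests on a sharp lower bound for the potential in each topological sector. We also compute the unbroken gauge group, and show by an example that the lower bound on the radius cannot be dropped.

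## 1 Introduction

Most free parameters of the Standard Model belong to its Higgs and Yukawa sectors. Dimensional reduction over coset spaces relates these sectors to the gauge sector [2], at the price of renormalizability. Replacing the coset by a matrix geometry such as the fuzzy sphere [3] leaves finitely many four dimensional fields [4]. Aschieri, Grammatikopoulos, Steinacker and Zoupanos [5] then proposed a renormalizable model in which the fuzzy sphere itself arises by spontaneous symmetry breaking. This model and its breaking pattern form the concluding result of the paper of Mondragón and Zoupanos [1], and they are the part of that paper which we improve.

The interpretation of the model depends on its vacuum. The global minimum is evident when the parameters are tuned so that all the squares in the potential vanish together. For other parameters, [1, 5] compare direct sums of rescaled $SU(2)$ representations, at leading order in the inverse block size. This comparison selects one block size (type I) or two adjacent sizes (type II). As [5] points out, the true vacuum might instead contain off-diagonal blocks ("type 3"), and the double-trace couplings might change the answer. Later work added fermions and studied further solutions [6, 7, 8], but to our knowledge the global minimization has remained open.

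We address the following points:

a) the minimum of the potential in each topological sector (Sections 3 and 4);

b) the global minimum, its stability and the phase boundary (Section 5);

c) the low-energy gauge group as a function of the parameters (Section 6).

Several ingredients come from earlier work. Steinacker [9] combined the three matrices into one Dirac matrix and identified rescaled representations as monopoles. The sign of that matrix is the Ginsparg–Wilson chirality operator used by Aoki, Iso and Nagao [10]. The partial trace of such an involution is the moment map in the model of Steinacker and Szabo [11]. We also use the generic Kronecker form of a matrix pencil [12]. The new step is an operator inequality of Bogomolny type, which bounds the potential by this partial trace. It leads to a matrix counterpart of the Atiyah–Bott description of Yang–Mills minima on the sphere [13].

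## 2 The Model and its Vacua

### 2.1 The scalar potential

The scalars $\phi_a$, $a=1,2,3$, are traceless antihermitian $N\times N$ matrices. The potential of [1, 5] is

$$V=\mathrm{Tr}\Big(a^2(\phi_a\phi_a+\tilde b)^2+\frac1{\tilde g^2}F_{ab}^\dagger F_{ab}\Big)+\frac hN\,g_{ab}g_{ab},$$

$$F_{ab}=[\phi_a,\phi_b]-\varepsilon_{abc}\phi_c,\qquad \tilde b=b+\frac dN\mathrm{Tr}\,\phi_a\phi_a,\qquad g_{ab}=\mathrm{Tr}\,\phi_a\phi_b,$$

with $a^2>0$, $\tilde g^2>0$ and $h\ge0$. A *vacuum* will always mean a global minimum of $V$.

We work with the hermitian matrices $X_a=i\phi_a$ and set

$$B_a=-i\varepsilon_{abc}X_bX_c,\qquad Q=X_aX_a,\qquad r=\frac1N\mathrm{Tr}\,Q,\qquad S_{ab}=\mathrm{Tr}\,X_aX_b-\frac{Nr}3\delta_{ab}.$$

Squares of vectors are summed over $a$. Convenient couplings are

$$\lambda=\frac{a^2\tilde g^2}2,\qquad \eta=\frac{h\tilde g^2}2,\qquad \Lambda=\lambda(1+d)^2+\frac\eta3,\qquad r_0=\frac{\lambda(1+d)b}\Lambda .$$

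We assume $\Lambda>0$, which excludes only the case $d=-1$, $h=0$. Separating the trace parts of $Q$ and $g_{ab}$ shows that, up to an additive constant, $\tilde g^2V/2$ equals

$$U=W+N\Lambda(r-r_0)^2+\frac\eta NS_{ab}S_{ab},\qquad W=\mathrm{Tr}\big((B_a-X_a)^2+\lambda(Q-r)^2\big).\tag{2.1}$$

Let $L_a^{(M)}$ be the hermitian generators of the $M$-dimensional irreducible representation of $SU(2)$, with Casimir $c_M=(M^2-1)/4$. For $X_a=\alpha L_a^{(M)}$ we have $B_a=\alpha X_a$ and $Q=\alpha^2c_M$. The block size preferred by the potential is $\tilde N=\sqrt{4r_0+1}$.

### 2.2 The three types of vacuum

The first two types have the form

$$X_a=\begin{pmatrix}\alpha_1L_a^{(N_1)}\otimes1_{n_1}&0\\0&\alpha_2L_a^{(N_2)}\otimes1_{n_2}\end{pmatrix},\qquad N_2=N_1+1,\quad \alpha_i>0,\quad n_1\ge1.\tag{2.2}$$

1. *Type I.* Here $n_2=0$, and the unbroken group is locally $SU(n_1)$.
2. *Type II.* Here $n_2\geq1$, and the unbroken group is locally $SU(n_1)\times SU(n_2)\times U(1)$.
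3. *Type 0.* The $X_a$ commute, and their joint eigenvalues are $N$ points with sum zero on the sphere of squared radius $r_*=r_0-1/(2\Lambda)$. If $h>0$ we also require $S_{ab}=0$.

For $h=0$, type 0 configurations exist for all $N\ge2$. For $h>0$ they are spherical 2-designs, which exist for all $N\ge6$ [14]. For example, take regular polygons with $m=\lfloor N/2\rfloor$ and $m'=N-m$ vertices at heights $\sqrt{m'/(3m)}$ and $-\sqrt{m/(3m')}$ on the unit sphere, and rescale. Every type 0 configuration has

$$U=U_*\equiv N\Big(r_0-\frac1{4\Lambda}\Big).$$

**Theorem 1.** *Let $N\ge6$, or $N\ge2$ if $h=0$. Put $\mu=\min(1,\lambda,\sqrt\Lambda)$ and assume*

$$r_0\ge 81/\mu^2.\tag{2.3}$$

*Define*

$$r_c=\frac1{2\Lambda}+\max_{0\le\alpha\le2}\Big(c_N\alpha^2+\sqrt{c_N\alpha^3(2-\alpha)/\Lambda}\Big).\tag{2.4}$$

*Then $N^2-1<r_c\le N^2-1+1/\Lambda$, and the following hold.*

*(i) If $r_0<r_c$, every vacuum is gauge equivalent to a configuration of type I or II. The Hessian of the potential there is positive definite transverse to the gauge orbit.*

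*(ii) If $r_0>r_c$, the vacua are exactly the configurations of type 0.*

*(iii) If $r_0=r_c$, the type 0 vacua coexist with a vacuum $\alpha L_a^{(N)}$.*

For fixed quartic couplings, (2.3) holds once $\tilde N$ is large, which is the regime considered in [1, 5]. For $d=h=0$ and $\lambda\ge1$ it is enough that $\tilde N\ge19$.

## 3 Chirality and the Potential

### 3.1 The index

Let $X_a$ be any three hermitian matrices. On $\mathbb C^2\otimes\mathbb C^N$ define

$$D=\sigma_a\otimes X_a,\qquad \Gamma=\mathrm{sgn}\big(D+\tfrac12\big),$$

with $\mathrm{sgn}\,0=1$. The Pauli algebra gives $D^2=Q-\sigma_a\otimes B_a$.

Let $\mathcal E$ be one half of the partial trace over $\mathbb C^2$. It maps the identity to the identity and preserves operator inequalities. We set

$$T=\mathcal E(\Gamma),\qquad k=\mathrm{Tr}\,T.$$

The $+1$ eigenspace of $\Gamma$ has dimension $N+k$. Hence $k$ is an integer, which we call the *index* of $X$.

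### 3.2 An operator inequality

For real $\beta$ consider the $N\times N$ matrix

$$H_\beta=(B_a-X_a)^2+\lambda(Q-\beta)^2,\qquad \mathrm{Tr}\,H_\beta=W+N\lambda(r-\beta)^2.\tag{3.1}$$

We compare it with its value on a configuration that has $B_a=\alpha X_a$ and $Q=q$. To a pair of numbers $(\alpha,q)$ we associate

$$\beta=q+\frac{(1-\alpha)(1-2\alpha)}{2\lambda},\qquad e=q(\alpha-1)^2+\lambda(q-\beta)^2,\tag{3.2}$$

$$\rho=\sqrt{q+\frac{\alpha^2}4},\qquad t=\frac\alpha{2\rho},\qquad \nu=4(\alpha-1)\rho^3.\tag{3.3}$$

**Lemma 1.** *Let $0\le\alpha\le5/2$ and $q\ge60/\mu^2$. For all hermitian $X_a$,*

$$H_\beta\ \ge\ e+\nu(T-t)+\frac{5\mu}{81}K,\qquad K=(B_a-\alpha X_a)^2+(Q-q)^2.\tag{3.4}$$

*Proof.* Put $\kappa=1-\alpha$ and $G_a=B_a-\alpha X_a$, so that $B_a-X_a=G_a-\kappa X_a$. Expanding (3.1) and using $2\lambda(q-\beta)=-\kappa(1-2\alpha)$ gives

$$H_\beta=e+G_a^2+\lambda(Q-q)^2+\kappa\big(\alpha(Q-q)-\{X_a,G_a\}\big).$$

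Introduce the commuting operators

$$Y=D+\frac\alpha2,\qquad \Delta=Y^2-\rho^2=Q-q-\sigma_a\otimes G_a .$$

They satisfy

$$\mathcal E(Y)=\frac\alpha2,\qquad \mathcal E(\Delta^2)=K,\qquad 2\mathcal E(Y\Delta)=\alpha(Q-q)-\{X_a,G_a\}.$$

Since $\Gamma$ commutes with $Y$ and $\Gamma^2=1$,

$$Y\Delta=(Y-\rho\Gamma)^2(Y+2\rho\Gamma)+2\rho^2Y-2\rho^3\Gamma .$$

We obtain the exact identity

$$H_\beta=e+\nu(T-t)+G_a^2+\lambda(Q-q)^2+2\kappa\,\mathcal E\big((Y-\rho\Gamma)^2(Y+2\rho\Gamma)\big).\tag{3.5}$$

It remains to bound the last term. The hypotheses give $|\kappa|\le3/2\le\mu\rho/5$. On an eigenvector of $D$, let $Y$ and $\Gamma$ take the values $y$ and $s$. Since $D+\frac12=Y+\frac\kappa2$, we have $sy\ge-|\kappa|/2$. Thus $z=sy+\rho\ge9\rho/10$, and

$$2|\kappa|\,|y+2s\rho|=2|\kappa|\Big(\frac1z+\frac\rho{z^2}\Big)z^2\le\frac{2\mu\rho}5\cdot\frac{190}{81\rho}\,z^2=\frac{76\mu}{81}z^2 .$$

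On the same eigenvector $\Delta^2=(y-s\rho)^2z^2$. The last term of (3.5) is therefore at least $-\frac{76\mu}{81}K$. Finally $G_a^2+\lambda(Q-q)^2\ge\mu K$, and (3.4) follows. ∎

### 3.3 A constraint on the spectrum of $T$

The trace of (3.4) gives a sharp bound when $k$ divides $N$. In the other cases we need to know that $T$ cannot be a multiple of the identity. For $1\le k<N$ write

$$N_1=\lfloor N/k\rfloor,\qquad N_2=N_1+1,\qquad n_2=N-kN_1,\qquad n_1=k-n_2.\tag{3.6}$$

Then $N=n_1N_1+n_2N_2$. The next statement reflects the generic Kronecker form of a rectangular pencil [12]; we give a direct proof.

**Lemma 2.** *If $X$ has index $k$ with $1\le k<N$, there is an orthogonal projection $\Pi$ on $\mathbb C^N$ of rank $n_1N_1$ such that $\mathrm{Tr}\,\Pi T\ge n_1$.*

*Proof.* We prove this for $T=\mathcal E(2P-1)$, where $P$ is the orthogonal projection onto any subspace $\mathcal P\subset\mathbb C^N\oplus\mathbb C^N$ of dimension $N+k$. Write $\mathcal P=\ker A$, with $A$ an $(N-k)\times2N$ matrix of full rank. The projection $P$ depends continuously on $A$, and projections of a given rank form a compact set. It is therefore enough to treat a dense set of $A$.

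Consider the linear system

$$A\begin{pmatrix}u_j\\u_{j+1}\end{pmatrix}=0\quad(0\le j\le N_1),\qquad u_0=u_{N_1+1}=0,\tag{3.7}$$

for $u_1,\dots,u_{N_1}\in\mathbb C^N$. The number of unknowns exceeds the number of equations by $N_1N-(N_1+1)(N-k)=n_1$.

We first solve it in one example. Split $\mathbb C^N$ into $n_1$ blocks of size $N_1$ and $n_2$ blocks of size $N_2$. In a block of size $M$ choose a basis $v_1,\dots,v_M$, and put $v_j=0$ for all other $j$. Let $\ker A_0$ be spanned by the pairs $(v_j,v_{j+1})$, $0\le j\le M$, from all the blocks. It has dimension $N+k$.

Within a block, (3.7) gives $u_j=\sum_{i=0}^{j-1}\gamma_iv_{j-i}$ with constants $\gamma_i$. If $M=N_2$, the condition $u_{N_1+1}=0$ forces all $\gamma_i$ to vanish. If $M=N_1$, it leaves only $\gamma_0$ free. So there are exactly $n_1$ independent solutions $u^{(1)},\dots,u^{(n_1)}$, and the $n_1N_1$ vectors $u^{(l)}_j$, $1\le j\le N_1$, are linearly independent.

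In particular (3.7) has maximal rank at $A_0$. By Cramer's rule these solutions extend to solutions that are rational in $A$ and regular at $A_0$. The independence of the $u_j^{(l)}$ is ensured by a minor that is nonzero at $A_0$. It therefore holds for a dense set of $A$.

For such an $A$, let $\Pi$ project onto the span of the $u_j^{(l)}$. The $n_1(N_1+1)$ pairs $(u_j^{(l)},u_{j+1}^{(l)})$ are independent, and they lie in the ranges of both $P$ and $1\otimes\Pi$. Hence

$$\mathrm{Tr}\,\Pi T=\mathrm{Tr}\big((1\otimes\Pi)P\big)-n_1N_1\ge n_1(N_1+1)-n_1N_1=n_1 .\qquad∎$$

## 4 The Minimum in each Topological Sector

In this section we fix $r=\mathrm{Tr}\,Q/N\ge64/\mu^2$ and minimize $W$.

### 4.1 The comparison configurations

Let $\beta$ lie in the interval $I=[\,r-\frac1{16\lambda},\,r+\frac3\lambda\,]$. At fixed $\beta$, equation (3.2) defines $q$ as a function of $\alpha\in[0,5/2]$. On this range $-\frac18\le(1-\alpha)(1-2\alpha)\le6$, so

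$$|q-r|\le\frac{49}{16\lambda},\qquad q\ge\frac{60}{\mu^2},\tag{4.1}$$

and Lemma 1 applies. Moreover $q\le r$ when $\beta$ is the left end of $I$, and $q\ge r$ when it is the right end.

Differentiating with respect to $\alpha$ at fixed $\beta$ gives $q'=(3-4\alpha)/(2\lambda)$ and

$$t'=\frac{2q-\alpha q'}{4\rho^3}>0,\qquad e'=\nu t',\qquad \nu'=2\rho\Big(2\rho^2+3(\alpha-1)\big(q'+\tfrac\alpha2\big)\Big)>0.\tag{4.2}$$

The first sign follows from $\alpha q'\le9/(32\lambda)$. The last follows from $3|\alpha-1|\,|q'+\alpha/2|<22/\mu$ and $2\rho^2\ge120/\mu^2$.

The condition $q=c_M\alpha^2$ says that $\mathrm{Tr}\,H_\beta$ is stationary under rescaling of the block $\alpha L_a^{(M)}$. Since $2\lambda\beta>1$, it has one positive root,

$$\alpha(M,\beta)=\frac{3+\sqrt{9+8(1+\lambda c_M)(2\lambda\beta-1)}}{4(1+\lambda c_M)}.\tag{4.3}$$

This root increases strictly with $\beta$ and decreases strictly with $M$. If $M>\sqrt r-1\ge\frac78\sqrt r$, then $\frac{25}4c_M\ge r$, and so $\alpha(M,\beta)\le5/2$ for $\beta\in I$.

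On such a block $H_\beta=e$ and $t=1/M$. The operator $Y$ has eigenvalues $\pm\rho$, and $\rho>|\kappa|/2$. Hence $D+\frac12$ is invertible, $\Gamma=Y/\rho$ and $T=1/M$. Each block thus contributes one unit to the index.

Now suppose

$$1\le k\le N/\sqrt{r+1}.\tag{4.4}$$

The sizes (3.6) then exceed $\sqrt r-1$. Put $\alpha_i=\alpha(N_i,\beta)$ and $q_i=c_{N_i}\alpha_i^2$. By monotonicity and the behaviour of $q$ at the ends of $I$, exactly one $\beta\in I$ satisfies

$$n_1N_1q_1+n_2N_2q_2=Nr.\tag{4.5}$$

We denote the resulting configuration (2.2) by $X^{(k,r)}$, and its value of $W$ by $W_k(r)$. It depends smoothly on $r$. It is traceless and has index $k$, $\mathrm{Tr}\,Q=Nr$ and $S_{ab}=0$.

### 4.2 The sharp bound

**Theorem 2.** *Let $X_a$ be hermitian, with index $k$ and $r\ge64/\mu^2$.*

*(a) If (4.4) holds, then $W\ge W_k(r)$. Equality holds if and only if $X$ is unitarily equivalent to $X^{(k,r)}$.*

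*(b) Otherwise $W\ge Nr$. Equality holds if and only if the $X_a$ commute and $Q=r$.*

*Proof.* (a) Take $\Pi_1=\Pi$ from Lemma 2 and $\Pi_2=1-\Pi$, so that $\Pi_i$ has rank $n_iN_i$. The pairs $(\alpha_i,q_i)$ have the same $\beta$, and $t_i=1/N_i$. Apply Lemma 1 to each pair, take the trace against $\Pi_i$ and add. Since $\mathrm{Tr}\,T=n_1+n_2$, this gives

$$\mathrm{Tr}\,H_\beta\ge\sum_in_iN_ie_i+(\nu_1-\nu_2)(\mathrm{Tr}\,\Pi_1T-n_1)+\frac{5\mu}{81}\sum_i\mathrm{Tr}\,\Pi_iK_i .$$

The first term on the right is the value of $\mathrm{Tr}\,H_\beta$ at $X^{(k,r)}$. The second is nonnegative by Lemma 2, because $\alpha_1>\alpha_2$ and (4.2) give $\nu_1>\nu_2$. Both configurations have the same $r$, so (3.1) yields

$$W-W_k(r)\ge\frac{5\mu}{81}\sum_i\Big(\sum_a\|(B_a-\alpha_iX_a)\Pi_i\|^2+\|(Q-q_i)\Pi_i\|^2\Big),\tag{4.6}$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm.

For the case of equality we use the identity

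$$(\alpha_1-\alpha_2)\,\Pi_2X_a\Pi_1=\Pi_2(B_a-\alpha_2X_a)\Pi_1-\Pi_2(B_a-\alpha_1X_a)\Pi_1.\tag{4.7}$$

If the right side of (4.6) vanishes, then so does (4.7), and the $X_a$ commute with the $\Pi_i$. On the range of $\Pi_i$ the matrices $X_a/\alpha_i$ then represent $su(2)$ with Casimir $c_{N_i}$. Hence $X$ is equivalent to $X^{(k,r)}$.

(b) Apply Lemma 1 with $q=r$ and with $\alpha=0$ or $\alpha=2$. In both cases the trace of (3.4) reads

$$W\ge Nr+\nu(k-Nt)+\frac{5\mu}{81}\mathrm{Tr}\,K .$$

If $k>N/\sqrt{r+1}$, take $\alpha=2$. Then $\nu>0$ and $t=1/\sqrt{r+1}$, so $W>Nr$. If $k\le0$, take $\alpha=0$. Then $\nu<0$ and $t=0$, so $W\ge Nr$, and equality forces $B_a=0$ and $Q=r$. Conversely, these two conditions give $W=Nr$. ∎

## 5 Determination of the Vacuum

We now prove Theorem 1, and then show that a condition such as (2.3) is needed.

### 5.1 The global minimum

By (2.1), $U\to\infty$ as $r\to\infty$, so a vacuum $X$ exists. Comparison with type 0 gives $N\Lambda(r-r_0)^2\le U(X)\le U_*<Nr_0$. With (2.3) it follows that

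$$|r-r_0|\le\sqrt{r_0/\Lambda}\le r_0/9,\qquad r\ge72/\mu^2.\tag{5.1}$$

Theorem 2 therefore applies to $X$.

In case (a), $X^{(k,r)}$ is an allowed configuration with the same $r$ and with $S_{ab}=0$. Minimality forces $W=W_k(r)$, so $X$ is gauge equivalent to $X^{(k,r)}$.

In case (b), completing the square in $r$ gives

$$U=U_*+(W-Nr)+N\Lambda(r-r_*)^2+\frac\eta NS_{ab}S_{ab}.\tag{5.2}$$

The last three terms are nonnegative, so they must vanish, and $X$ is of type 0. Every vacuum is thus of type I, II or 0.

### 5.2 The phase boundary

For a single sphere the identity (5.2) becomes

$$U(\alpha L^{(N)})-U_*=N\big(\Lambda(c_N\alpha^2-r_*)^2-c_N\alpha^3(2-\alpha)\big).\tag{5.3}$$

Taking $\alpha=2$ in (2.4) shows that $r_c>N^2-1$. The upper bound on $r_c$ follows from $\sqrt{x/\Lambda}\le\frac x2+\frac1{2\Lambda}$, together with $\alpha^2+\frac12\alpha^3(2-\alpha)\le4$ on $[0,2]$.

Let $r_0<r_c$. If $r_*<4c_N$, choose $\alpha$ with $c_N\alpha^2=r_*$. Otherwise choose a maximizer in (2.4). In either case (5.3) is negative, so no vacuum is of type 0.

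Let $r_0\ge r_c$. By (5.1) a vacuum has $r+1>\frac89N^2$, so (4.4) allows at most $k=1$. In that case $X^{(1,r)}=\alpha L^{(N)}$ with $\alpha\le2$. If $r_0>r_c$, then (5.3) is positive on $[0,2]$, and the vacua are exactly those of type 0. If $r_0=r_c$, then (5.3) is nonnegative on $[0,2]$ and vanishes at a maximizer in (2.4). This proves (ii), (iii) and the first part of (i).

### 5.3 Absence of massless scalars

Let $r_0<r_c$, and let $X^{(k,r_v)}$ be a vacuum. Nearby configurations have index $k$, because $D+\frac12$ is invertible. They also have $U<U_*$, so by (5.2) they fall under case (a) of Theorem 2.

We first control the radius. Stationarity in the $\alpha_i$ gives $W_k'(r)=2N\lambda(\beta-r)$. From (3.2) and (4.1),

$$\frac{d\beta}{dq_i}=1+\frac{\alpha_i(4\alpha_i-3)}{4\lambda q_i}\ge1-\frac9{64\lambda q_i}\ge1-\frac{\mu^2}{2\lambda}>0 .$$

By (4.5), $r$ is a weighted mean of the $q_i$, so $d\beta/dr\ge1-\mu^2/(2\lambda)$ as well. Thus $W_k''\ge-N\mu^2\ge-N\Lambda$. The function $W_k(r)+N\Lambda(r-r_0)^2$ is minimal at $r_v$ and has second derivative at least $N\Lambda$. Near the vacuum we therefore have

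$$U-U_{\min}\ge\big(W-W_k(r)\big)+\tfrac12N\Lambda(r-r_v)^2.\tag{5.4}$$

Let $\xi_a$ be a null vector of the Hessian, and consider $X=X^{(k,r_v)}+\epsilon\xi$. The nonnegative polynomial $U-U_{\min}$ has no term of order $\epsilon^2$, so it is $O(\epsilon^4)$. By (5.4), $r-r_v=O(\epsilon^2)$. By (4.6) and (4.7), there are projections $\Pi_i$, depending on $\epsilon$, for which

$$(B_a-\alpha_iX_a)\Pi_i,\qquad (Q-q_i)\Pi_i,\qquad \Pi_2X_a\Pi_1$$

are all $O(\epsilon^2)$, with $\alpha_i$ and $q_i$ taken at $r_v$. Hence the blocks $\Pi_iX_a\Pi_i/\alpha_i$ satisfy the $su(2)$ relations with Casimir $c_{N_i}$, up to $O(\epsilon^2)$.

The exact solutions of these relations form one unitary orbit. By Whitehead's first lemma (the first cohomology of $su(2)$ vanishes in every finite dimensional module), the kernel of the linearized relations is the tangent space of that orbit. On bounded sets, the distance to the orbit is therefore at most a constant times the error in the relations.

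It follows that $X$ lies within $O(\epsilon^2)$ of the gauge orbit of the vacuum, so $\xi$ is tangent to that orbit. This completes the proof of Theorem 1. ∎

### 5.4 Failure of the ansatz at small radius

Take $d=h=0$, $b=3/64$ and $N\geq3$ odd, so that $U=\mathrm{Tr}\,H_b$. Let $E_M$ be the minimum over real $\alpha$ of the potential per dimension of a block $\alpha L^{(M)}$. Then $E_1=\lambda b^2$. As $\lambda\to\infty$, uniformly in $M\ge2$,

$$E_M\to b\big(1-\sqrt{b/c_M}\big)^2 .$$

The limit is $0.5625\,b$ for $M=2$, and it exceeds $0.717\,b$ for $M\ge3$.

Fix a large $\lambda$. Any direct sum of rescaled irreducible representations contains a block of odd size, so it has $U\ge NE_2+0.46\,b$. Commuting matrices have $U\ge N(b-\frac1{4\lambda})$, which is larger still.

Now take $(N-1)/2$ optimal blocks of size two, together with one $1\times1$ block $x_a$ with $|x|^2=b$. Subtract $x_a/N$ times the identity to remove the trace. On the blocks of size two, the first order effect of this shift vanishes by rotational invariance. Hence, for large $N$,

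$$U=NE_2+(b-E_2)+O(1/N)<NE_2+0.45\,b .$$

For these parameters the vacuum is neither commuting nor a sum of rescaled representations.

## 6 Predictions for the Low-Energy Gauge Group

For $r_0<r_c$, the index fixes the unbroken group through (3.6). It is found by minimizing $W_k(r)+N\Lambda(r-r_0)^2$ over one integer and one real variable. Two cases have a simple answer.

### 6.1 Large spheres with general couplings

**Corollary 1.** *Fix $\lambda$, $\Lambda$ and $\eta$. Let $\tilde N\to\infty$ with $N/\tilde N\to x$, where $0<x<\infty$ and $x\notin\mathbb Z+\frac12$. Then the index of every vacuum is eventually the integer nearest to $x$.*

*Proof.* We have $r_0/r_c\to1/(4x^2)$. If $x<\frac12$, the vacua are of type 0 and have index zero.

If $x>\frac12$, a vacuum is some $X^{(k,r)}$. Here $k$ is bounded by (4.4), and $r/r_0\to1$ by (5.1). From (4.1) we get $\alpha_i=k/x+o(1)$ and

$$U\ge W_k(r)=Nr_0\big((k/x-1)^2+o(1)\big).$$

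The integer $k_0$ nearest to $x$ satisfies $1\le k_0<2x$, so $X^{(k_0,r_0)}$ is eventually defined. Its potential is $Nr_0((k_0/x-1)^2+o(1))$. Hence $k=k_0$. ∎

In particular every pair $(n_1,n_2)$ occurs in a true vacuum, for any values of $\lambda$, $\Lambda$ and $\eta$. It suffices to take $N=n_1M+n_2(M+1)$ and $\tilde N=M$ with $M$ large.

### 6.2 The single-trace model at finite $N$

Let $d=h=0$, so that $r_0=b$ and $U=\mathrm{Tr}\,H_b$. Let $E_M$ be the potential per dimension of the block $\alpha(M,b)L^{(M)}$. Let $M_0$ be the element of $\{\lfloor\tilde N\rfloor,\lceil\tilde N\rceil\}$ with the smallest $E_M$, and assume that it is unique.

**Corollary 2.** *If $81/\mu^2\le b<r_c$, every vacuum has $k=\lfloor N/M_0\rfloor$ or $k=\lceil N/M_0\rceil$, and $\alpha_i=\alpha(N_i,b)$.*

*Proof.* Stationarity of $U$ in $\alpha_1$ gives $\beta=b$. By (4.2), $e$ is a strictly convex function of $t$. Its minimum is at $\alpha=1$, where $t=1/\tilde N$. The polygon $\hat e$ through the points $(1/M,E_M)$ of its graph is therefore convex, with its only minimum at $1/M_0$.

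The weights $n_iN_i/N$ average the numbers $1/N_i$ to $k/N$. So the configuration with $k$ blocks has $U=N\hat e(k/N)$. If $k$ were not one of the two stated values, moving it one step towards $N/M_0$ would lower $U$. ∎

As an example take $\lambda=1$, $b=399/4$ and $N=102$. Then $M_0=20$, and $k$ is 5 or 6. The two candidates have $U=42E_{21}$ and $U=102E_{17}$.

Evaluating a block of size 21 at $Q=b$ gives $E_{21}\le b(1-\sqrt{399/440})^2<\frac14$. On a block of size 17, either $|Q-b|\ge1$, or $\alpha>1.17$ and $Q(\alpha-1)^2>2$. Hence $E_{17}\ge1$, and $k=5$. The vacuum is unique up to gauge transformations:

$$X_a=\big(L_a^{(20)}\otimes1_3\big)\oplus\big(\alpha(21,b)\,L_a^{(21)}\otimes1_2\big).$$

It breaks $SU(102)$ to $SU(3)\times SU(2)\times U(1)$.

## 7 Concluding remarks on the vacuum structure

Under condition (2.3), and up to $\tilde N\approx2N$, the breaking pattern proposed in [1, 5] is that of the global minimum. Off-diagonal solutions of type 3 are never vacua in this range, and the double-trace couplings produce no further patterns. For larger $\tilde N$ the fuzzy sphere disappears, and so does the restriction to two simple factors. For instance, when $N=4m$, a type 0 vacuum supported on a regular tetrahedron preserves $SU(m)^4\times U(1)^3$.

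The closest exact results concern other actions. Steinacker and Szabo [11] classified all critical points of a model on a Grassmannian, in which the spectrum of the Dirac matrix and the index are fixed from the start. Here both are dynamical, and Lemma 1 is what connects the two settings. Phan [15] has classified the local minima of the polarized IKKT action. That action has no term $\mathrm{Tr}\,Q^2$, which is the term that selects a block size in the present model. Transitions between a fuzzy sphere and a matrix phase have also been seen in simulations [16], where they are driven by fluctuations. The transition at $r_c$ is present already in the classical potential.

Our results are at tree level, and we have not classified metastable minima. The constant in (2.3) has not been optimized. The example of Section 5.4 shows that other phases exist at small radius, and their classification remains open.
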